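# Exact Metric-Like Formalism for 3D Spin-3 Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

The second-order action of $SL(3,R)\times SL(3,R)$ spin-3 gravity is obtained in closed form as a functional of two unconstrained symmetric tensors, $\gamma_{\mu\nu}$ and $\psi_{\mu\nu\lambda}$. No vielbein remains and no expansion is made. The construction uses an extension of the vielbein in which the torsion-free condition takes its free-field form. The spin connection is then given by a finite formula, and a necessary and sufficient condition for unique solvability is found. The usual metric $g_{\mu\nu}$ and spin-3 field $\phi_{\mu\nu\lambda}$ are polynomials in $\psi$, of degrees two and three. This field redefinition is shown to be locally invertible around every non-degenerate background, but not globally. As a function of $g$ and $\phi$, the cosmological term is algebraic of degree 72 with Galois group $W(E_6)$. Hence the action cannot be written in terms of $g$ and $\phi$ by means of radicals.

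## 1 Introduction

In three dimensions a massless spin-3 field can be coupled to gravity through $SL(3,R)\times SL(3,R)$ Chern-Simons (CS) theory [1, 2, 3]. The metric $g_{\mu\nu}$ and the spin-3 field $\phi_{\mu\nu\lambda}$ are traces of products of the vielbein. Two steps are needed to pass to a theory of tensor fields: the torsion-free condition must be solved, and the vielbein must be removed from the result. Both are difficult, because the vielbein is a $3\times8$ matrix.

Fujisawa and Nakayama [4] completed the vielbein to an $8\times 8$ matrix by adding its symmetrized products. (A similar frame had been used in $SU(3)$ Yang-Mills theory [5].) They obtained a second-order action, but it still contains the vielbein, and part of their connection is an infinite series whose convergence is assumed. They conjectured that near AdS$_3$ all metric-like fields are functions of $g$ and $\phi$, and left open whether this holds on other backgrounds.

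The action in terms of $g$ and $\phi$ is known to quadratic order in $\phi$ [6, 7]. Fredenhagen and Kessel [8] computed the gauge transformations to cubic order and the cosmological term to quartic order. They found no pattern, and raised the possibility that a field redefinition would simplify the theory. Guo [9] rewrote the action in variables which are invariant only under $SL(2,R)$, keeping the torsion as the solution of an uninverted linear system. Later work on the metric-like theory [10, 11] is also perturbative. To our knowledge no closed metric-like action has been given.

In this paper both steps are carried out exactly. The vielbein determines a second metric $\gamma_{\mu\nu}$, and the extra vielbeins are chosen to be traceless with respect to $\gamma$ instead of $g$. The $24\times24$ operator $H$ in the torsion-free condition can then be inverted by hand, and
$$
\det H=-6912\,V^6\det\gamma,\qquad V=\tfrac12\,{\rm tr}\,e_1[e_2,e_3]. \tag{1.1}
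$$
A symmetric tensor $\psi_{\mu\nu\lambda}$ is also introduced. The pair $(\gamma,\psi)$ classifies the vielbeins with $\det H\ne0$ and $V>0$ up to local frame rotations. The usual fields are
$$
g_{\mu\nu}=\gamma_{\mu\nu}-n_{\mu\nu}+3\tau_\mu\tau_\nu,\qquad
\tfrac23\,\phi_{\mu\nu\lambda}=\psi_{\mu\nu\lambda}-\tau_{(\mu}g_{\nu\lambda)}+\tau_\mu\tau_\nu\tau_\lambda , \tag{1.2}
$$
where $\tau$ is the trace of $\psi$ and $n$ is the quadratic expression (4.2). The main result is the action
$$
S=\frac{k}{\pi}\int d^3x\,\Big\{\frac1{12}\epsilon^{\mu\nu\lambda}\,{\rm Tr}\,J_\mu({\bf R}_{\nu\lambda}-2A_\nu A_\lambda)+V({\cal Q}+2)\Big\}. \tag{1.3}
$$
Here ${\bf R}$ is the Riemann curvature of $\gamma$, and $J$, $A$, ${\cal Q}$, $V$ are finite expressions in $\gamma$, $\psi$ and $\nabla\psi$.

The conjecture of [4] follows, and holds locally around every background with $\det H\neq0$. Globally it fails, since the map (1.2) has degree 36. We prove that some field redefinition is unavoidable if the action is to be written with rational operations and radicals.

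Several mathematical ingredients are classical. They are the reconstruction of $sl(3)$ from its three-form [12], the Schur quadric [13], and the relation between triples of $3\times3$ matrices and cubic surfaces [14, 15].

Sec. 2 fixes the notation. In sec. 3 the spin connection and (1.1) are derived. The metric-like fields are treated in sec. 4, and the action in sec. 5. Sec. 6 deals with the inversion of (1.2), and sec. 7 is a summary. Three appendices contain the algebraic calculations.

## 2 Frame-like formulation of spin-3 gravity

With the AdS radius set to 1, the CS action is
$$
S=\frac k\pi\int{\rm tr}\;e\wedge\Big(d\omega+\omega\wedge\omega+\frac13\,e\wedge e\Big), \tag{2.1}
$$
where $e$ and $\omega$ take values in $sl(3,R)$. We work in a coordinate patch and drop boundary terms. Greek indices run over $1,2,3$, and $\epsilon^{123}=\epsilon_{123}=1$. Symmetrization has unit weight. Algebraic identities will be proved over $\mathbb C$.

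For traceless matrices define
$$
h(X,Y)=\tfrac12{\rm tr}\,XY,\qquad f(X,Y,Z)=h([X,Y],Z),\qquad X\circ Y=\tfrac12\{X,Y\}-\tfrac23h(X,Y)I. \tag{2.2}
$$
Then $f$ is a three-form, $h(X\circ Y,Z)$ is totally symmetric, and
$$
XY=\tfrac23h(X,Y)I+X\circ Y+\tfrac12[X,Y],\qquad {\rm Tr}\,({\rm ad}X\,{\rm ad}Y)=12\,h(X,Y). \tag{2.3}
$$
The symmetric product can be recovered from $f$ [12]. There is a constant eight-form ${\rm vol}$ on $sl(3)$ such that
$$
\iota_Xf\wedge\iota_Yf\wedge f=\iota_{X\circ Y}\,{\rm vol}. \tag{2.4}
$$
Indeed, both sides are symmetric and equivariant, and the adjoint representation occurs only once in its symmetric square.

For tangent vectors $x,y,z$ we write $e_x=x^\mu e_\mu$ and $[xyz]=\epsilon_{\mu\nu\lambda}x^\mu y^\nu z^\lambda$. Symmetric tensors are written as polynomials, so that $g(x)=g_{\mu\nu}x^\mu x^\nu$. The fields of [4] and the volume density are
$$
g(x)=h(e_x,e_x),\qquad \phi(x)=h(e_x\circ e_x,e_x),\qquad V=f(e_1,e_2,e_3). \tag{2.5}
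$$
The characteristic polynomial of $e_x$ is
$$
\det(rI-e_x)=r^3-g(x)\,r-\tfrac23\phi(x), \tag{2.6}
$$
and the Cayley-Hamilton theorem gives
$$
e_x\circ(e_x\circ e_x)=\tfrac13g(x)e_x,\qquad (e_x\circ e_x)\circ(e_x\circ e_x)=\tfrac23\phi(x)e_x-\tfrac13g(x)\,e_x\circ e_x. \tag{2.7}
$$

Let $\bar\omega$ be any $sl(3,R)$ connection, with covariant derivative $\bar D$ and curvature $\bar R$. Put $\omega=\bar\omega+K$ and
$$
T^\mu=\epsilon^{\mu\nu\lambda}\bar D_\nu e_\lambda,\qquad (HK)^\mu=\epsilon^{\mu\nu\lambda}[e_\nu,K_\lambda]. \tag{2.8}
$$
After a partial integration (2.1) becomes
$$
S=\frac k\pi\int d^3x\,\Big\{\epsilon^{\mu\nu\lambda}h(e_\mu,\bar R_{\nu\lambda})+2h(K_\mu,T^\mu)+h(K_\mu,(HK)^\mu)+2V\Big\}. \tag{2.9}
$$
The torsion-free condition is $HK=-T$.

## 3 Spin connection in closed form

### 3.1 New vielbein $w_{\mu\nu}$ and new metric $\gamma_{\mu\nu}$

Suppose that $V\neq0$. The polynomial $f(e_x\circ e_x,e_y,e_z)$ is alternating in $y,z$. It vanishes for $y=x$, because $e_x\circ e_x$ commutes with $e_x$. It is therefore divisible by $[xyz]$, and a one-form $\tau$ is defined by
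$$
f(e_x\circ e_x,e_y,e_z)=-V\tau(x)\,[xyz]. \tag{3.1}
$$
We take as the extra vielbein
$$
w_x=w_{\mu\nu}x^\mu x^\nu=e_x\circ e_x+\tau(x)\,e_x . \tag{3.2}
$$
Since $w_x$ commutes with $e_x$, the polynomial $f(w_x,w_y,e_z)$ vanishes for $z=x$ and for $z=y$. So it is also divisible by $[xyz]$. We obtain
$$
f(w_x,e_y,e_z)=0,\qquad f(w_x,w_y,e_z)=V\gamma(x,y)\,[xyz], \tag{3.3}
$$
where $\gamma$ is a symmetric bilinear form. Contraction gives
$$
\tau_\mu=-\frac1{4V}\epsilon^{\nu\alpha\beta}f(e_\mu\circ e_\nu,e_\alpha,e_\beta),\qquad
\gamma_{\mu\nu}=\frac2{5V}\epsilon^{\alpha\beta\lambda}f(w_{\mu\alpha},w_{\nu\beta},e_\lambda). \tag{3.4}
$$
Both are tensors, invariant under local frame rotations.

We call $e$ *regular* if $V\ne0$ and $\det\gamma\neq0$. An ordinary dreibein in the principal $sl(2)$ is regular, with $\tau=0$, $\gamma=g$ and $V^2=-\det g$. This is checked on the representative $(e_\mu)_{ab}=-\epsilon_{\mu ab}$, for which $V=-1$ and $\gamma=g=-\delta$.

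From now on indices are raised, lowered and traced with $\gamma$.

### 3.2 Solution of the torsion-free condition

Let $e$ be regular. For a symmetric traceless tensor $u$ write $w(u)=u^{\alpha\beta}w_{\alpha\beta}$. Define
$$
t^\mu{}_\nu=V^{-1}h(T^\mu,e_\nu),\qquad t^\mu{}_{,\alpha\beta}=V^{-1}h(T^\mu,w_{\alpha\beta}), \tag{3.5}
$$
and try $K_\mu=a_\mu{}^\nu e_\nu+w(u_\mu)$ with traceless $u_\mu$. We pair $HK=-T$ with $e_\nu$ and with $w_{\alpha\beta}$. Only $V$ and the components (3.3) of $f$ enter, and the equations decouple:
$$
a_\nu{}^\mu-\delta^\mu_\nu\,a_\lambda{}^\lambda=t^\mu{}_\nu,\qquad
\tfrac12(\tilde u_{\alpha,\beta\mu}+\tilde u_{\beta,\alpha\mu})=t_{\mu,\alpha\beta}. \tag{3.6}
$$
Here $\tilde u_{\mu,\alpha\beta}=u_{\mu,\alpha\beta}-\gamma_{\alpha\beta}u^\lambda{}_{,\lambda\mu}$. These equations have the form known from the free theory (compare [6, 9]), but here they are exact. They imply
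$$
a_\mu{}^\nu=t^\nu{}_\mu-\tfrac12\delta^\nu_\mu\, t^\lambda{}_\lambda,\qquad \tilde u_{\mu,\alpha\beta}=t_{\alpha,\beta\mu}+t_{\beta,\alpha\mu}-t_{\mu,\alpha\beta},
$$
and $u_\mu$ is the traceless part of $\tilde u_\mu$.

In particular $HK=0$ forces $a=u=0$. Therefore the map
$$
{\cal V}\equiv TM\oplus S^2_0TM\to sl(3,R),\qquad (x,u)\mapsto e_x+w(u) \tag{3.7}
$$
is injective, and by counting dimensions it is an isomorphism. So the ansatz for $K$ was general, and $H$ is invertible.

By (3.3) the matrix $\gamma^{\alpha\beta}w_{\alpha\beta}$ commutes with every $e_\mu$. Since $H$ has no kernel, $\gamma^{\alpha\beta}w_{\alpha\beta}=0$. Thus $u$ may be replaced by $\tilde u$, and the solution is
$$
K_\mu=\big(t^\nu{}_\mu-\tfrac12\delta^\nu_\mu\,t^\lambda{}_\lambda\big)e_\nu+\big(2t_{\alpha,\beta\mu}-t_{\mu,\alpha\beta}\big)w^{\alpha\beta}. \tag{3.8}
$$
For $\bar\omega=0$ this is the spin connection $\omega_\mu(e)$ itself.

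### 3.3 Determinant of $H$

Let $E$ and $W$ be the spans of the $e_\mu$ and of the $w_{\mu\nu}$. By (3.3), the form $f$ on $E\oplus W$ is
$$
f=v+dx^\mu\wedge\Omega_\mu+\chi,\qquad v=V\,dx^1\wedge dx^2\wedge dx^3, \tag{3.9}
$$
where the $\Omega_\mu$ are two-forms and $\chi$ is a three-form on $W$. Write ${\rm vol}=-6\,v\wedge m$, with $m$ a five-form on $W$. For $X=Y=e_x$ the left-hand side of (2.4) is $3v\wedge\Omega_x^2+2\iota_xv\wedge\Omega_x\wedge\chi$. Comparison with (3.2) yields
$$
\iota_{w_x}m=\tfrac12\,\Omega_x\wedge\Omega_x,\qquad \Omega_x\wedge\chi=3\tau(x)\,m. \tag{3.10}
$$

Choose a basis with $\gamma=\delta$. Then $\Omega_x$ is $V$ times a fixed form, which has rank four for generic $x$ (appendix B). Hence $m\propto V^2$ and ${\rm vol}\propto V^3$, with fixed nonzero coefficients. Now ${\rm vol}$ is a constant multiple of the volume form of $h$. So the matrix of $h$ in the frame (3.7) obeys
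$$
\det h={\rm const}\cdot V^6\qquad(\gamma=\delta). \tag{3.11}
$$
In the same frame the bilinear form $h(K'_\mu,(HK)^\mu)$ is $V$ times a fixed invertible matrix. Thus $\det H\propto V^{24}/(\det h)^3\propto V^6$. In a general basis this becomes $V^6\det\gamma$, because $\det H$ is a density of weight 8.

The constant is found from $(e_\mu)_{ab}=-\epsilon_{\mu ab}$. There $H$ is the spin-orbit coupling of spin 1 with spins 1 and 2. Up to a common sign, its eigenvalues are $1,-1,-2$ with multiplicities $5,3,1$, and $2,-1,-3$ with multiplicities $7,5,3$. Their product is 6912, which gives (1.1).

By (3.1)-(3.3), $V\tau$ and $V(\gamma+\tau\otimes\tau)$ are polynomials in $e$. Hence so is $V^4\det\gamma$. Eq. (1.1) then extends to all $e$ by continuity, and $\det H=0$ when $V=0$. We conclude that *the torsion-free condition has a unique solution if and only if $e$ is regular.*

The following family will be useful. With $E_{ij}$ the matrix units and $\sum d_i=0$, let
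$$
e_1=E_{12}+E_{23},\qquad e_2=aE_{21}+bE_{32},\qquad e_3={\rm diag}(d_1,d_2,d_3). \tag{3.12}
$$
Then $2V=a(d_1-d_2)+b(d_2-d_3)$, and the only components of $\gamma$ are
$$
\gamma_{12}=\frac{ab(d_1-d_3)}{2V},\qquad \gamma_{33}=\frac{ab(d_1-d_2)(d_2-d_3)(d_1-d_3)^2}{4V^2}. \tag{3.13}
$$
Take $a=b=1$ and $d=(1,1,-2)$. The metric $g$ is Lorentzian. The only linear relation among $e_\mu$ and $e_\mu\circ e_\nu$ is $e_3\circ e_3=-e_3$, and $g_{33}\neq0$, so the extended vielbein of [4] is invertible. However $\gamma_{33}=0$, and $K=(E_{12},-E_{21},0)$ is a zero mode of $H$. Invertibility of that extended vielbein is therefore not enough to determine the spin connection.

## 4 Metric-like fields

### 4.1 New spin-3 field $\psi_{\mu\nu\lambda}$

For a regular vielbein define
$$
\psi(x)=\det\big(e_x-\tau(x)I\big). \tag{4.1}
$$
It is shown in appendices A and B that $\gamma$ and $\psi$ determine $h$, $\circ$ and $f/V$ in the frame (3.7). First, $\tau$ is the trace of $\psi$. We also need a traceless tensor $n$:
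$$
\tau_\mu=\psi_{\mu\alpha}{}^\alpha,\qquad
n_{\mu\nu}=\tfrac32\big(2\psi_{\mu\nu\alpha}\tau^\alpha+\tau_\mu\tau_\nu-\psi_{\mu\alpha\beta}\psi_\nu{}^{\alpha\beta}\big)+\tfrac12\gamma_{\mu\nu}\big(|\psi|^2-3|\tau|^2\big). \tag{4.2}
$$
Here $|\cdot|^2$ denotes full contraction. The metric and the spin-3 field are
$$
g(x)=\gamma(x)-n(x)+3\tau(x)^2,\qquad \tfrac23\phi(x)=\psi(x)-\tau(x)g(x)+\tau(x)^3. \tag{4.3}
$$
The second equation is (2.6) at $r=\tau(x)$.

From now on $x$ and $u$ are identified with their images under (3.7). Put $n(u)=n_{\alpha\beta}u^{\alpha\beta}$ and $\psi[u]_\mu=\psi_{\mu\alpha\beta}u^{\alpha\beta}$. The Killing metric is
$$
\begin{aligned}
h(x,y)&=g_{\mu\nu}x^\mu y^\nu,\\
h(x,u)&=\tfrac32\,x\cdot\psi[u]+\tfrac12\tau(x)\,n(u),\\
h(u,u')&=\tfrac14\big(2-|\psi|^2+3|\tau|^2\big)u^{\alpha\beta}u'_{\alpha\beta}+\tfrac13n(u)n(u')\\
&\quad+\tfrac32\Big(\psi[u]\cdot\psi[u']+\psi[u]\cdot u'\tau+\psi[u']\cdot u\tau-\psi_{\alpha\beta\lambda}\psi_{\rho\sigma}{}^\lambda u^{\alpha\rho}u'^{\beta\sigma}\Big).
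\end{aligned} \tag{4.4}
$$
The structure constants are
$$
\begin{aligned}
&f(x,y,z)=V[xyz],\qquad f(x,y,u)=0,\qquad f(z,u,u')=V\epsilon_{\alpha\beta\lambda}\,u^{\alpha\rho}u'^{\beta}{}_\rho\,z^\lambda,\\
&f(u,u',u'')=V\epsilon_{\alpha\beta\lambda}\big(\tfrac92\gamma_{(\rho\sigma}\tau_{\kappa)}-3\psi_{\rho\sigma\kappa}\big)\,u^{\alpha\rho}u'^{\beta\sigma}u''^{\lambda\kappa}.
\end{aligned} \tag{4.5}
$$
The product $\circ$ is given by (3.2), (A.2) and (A.3), and is polynomial in $\psi$.

The extra metric-like fields of [4] are components of $h$, $h(\cdot\circ\cdot,\cdot)$ and $f$ in the frame used there. They are thus polynomials in $\gamma^{\pm1}$, $\psi$, $V$ and $g^{-1}$.

### 4.2 Reconstruction of the vielbein

By (2.3), the data $(\gamma,\psi,V)$ determine the multiplication table of the $3\times3$ matrices in the basis $I,e_\mu,w(u)$. Every automorphism of the matrix algebra is inner. So two regular vielbeins with the same data are conjugate, and in the real case they are conjugate under $SL(3,R)$. Transposition, $e\to e^T$, keeps $\gamma$ and $\psi$ and reverses $V$.

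Only the sign of $V$ is independent. The second eq. of (2.3) says that the full contraction of $f$ with itself is $-96$. Together with (4.4) and (4.5), this expresses $V^2$ as a rational function of $\gamma$ and $\psi$. Each fibre of $e\mapsto(\gamma,\psi)$ therefore consists of two orbits, of dimension at most 8. As $24-8=16$, the image is Zariski dense.

Define $\Delta$ by the first of the equations
$$
V^2=-\Delta\,\det\gamma,\qquad \Delta^3=\frac{\det h}{\det h|_{\psi=0}}. \tag{4.6}
$$
The second follows from (3.11), with the constant fixed by the principal $sl(2)$. A rational function whose cube is a polynomial is itself a polynomial. So $\Delta$ is a polynomial in $\psi$, equal to 1 at $\psi=0$.

Conversely, take any $(\gamma,\psi,V)$ with $V^2=-\Delta\det\gamma\neq0$. Then $h$ is non-degenerate, and the bracket is defined by $h([X,Y],Z)=f(X,Y,Z)$. Adjoin a unit to ${\cal V}$ and define a product by the first eq. of (2.3). Three properties are needed:

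- the product is associative;
- left multiplication by $X\in{\cal V}$ is traceless;
- the second eq. of (2.3) holds.

These are algebraic identities whose denominators are powers of $\det\gamma$ and $\Delta$. They hold on a dense set for both signs of $V$, and hence everywhere. The second property shows that the trace form of the algebra is non-degenerate, so the algebra is semisimple. The third shows that its centre consists of scalars. A central simple algebra of dimension 9 over $\mathbb R$ or $\mathbb C$ is the algebra of $3\times3$ matrices. The inclusion of $TM$ in it is a regular vielbein with the prescribed data.

Therefore *regular real vielbeins with $V>0$, modulo local frame rotations, are in one-to-one correspondence with pairs of real symmetric tensors $(\gamma,\psi)$ such that $\Delta\det\gamma<0$.* For $\gamma$ of signature $(-,+,+)$ the only condition is $\Delta>0$.

### 4.3 The cosmological term

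The polynomial $\Delta$ is simplest in four-dimensional notation. Add a variable $s=x^0$, and define a quadratic form and a cubic form by
$$
\begin{aligned}
\Sigma_{IJ}x^Ix^J&=s^2+\gamma(x),\\
F_{IJK}x^Ix^Jx^K&=s^3+3\tau(x)s^2+\big(n(x)-\gamma(x)\big)s-\psi(x).
\end{aligned} \tag{4.7}
$$
By (4.3), $F$ is the characteristic polynomial (2.6) at $r=s+\tau(x)$. It is traceless with respect to $\Sigma$. With indices raised by $\Sigma$, appendix C gives
$$
\Delta=\tfrac9{16}\big(3P_{IJ}P^{IJ}-(P_I{}^I)^2\big),\qquad P_{IJ}=F_{IKL}F_J{}^{KL}. \tag{4.8}
$$
Eqs. (4.6) and (4.8) give the cosmological term to all orders.

As a check, $\Delta=1-\frac32|\psi|^2+\frac92|\tau|^2+O(\psi^4)$, and then (4.3) yields
$$
V=\sqrt{-\det g}\,\Big(1-\tfrac13\phi_{\mu\nu\lambda}\phi^{\mu\nu\lambda}+\tfrac12\phi_{\mu\alpha}{}^\alpha\phi^{\mu\beta}{}_\beta+O(\phi^4)\Big). \tag{4.9}
$$
This agrees with eq. (3.21) of [8], whose spin-3 field is $\phi/3$.

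## 5 The metric-like action

### 5.1 A reference connection

To remove the vielbein from (2.9), we need an $sl(3,R)$ connection $\bar\omega$ made from $\gamma$ and $\psi$. The Levi-Civita connection $\nabla$ of $\gamma$ acts on ${\cal V}$, but it does not preserve the bracket. It can be corrected by the Casimir homotopy used in the proof of Whitehead's lemma.

Let $b_M$ be a basis of ${\cal V}$ whose first three elements are $\partial_\mu$, and let $b^M=h^{MN}b_N$. Define the $8\times8$ matrices
$$
(J_M)^P{}_N=h^{PQ}f_{MNQ},\qquad A_\mu=\tfrac1{12}\,h^{MN}J_M\,(\nabla_\mu J)_N . \tag{5.1}
$$
Here $h$ and $f$ are the tensors (4.4) and (4.5), and $\nabla$ acts on all three indices of $J$. Thus $J(X)=X^MJ_M={\rm ad}X$.

Under (3.7) the ordinary derivative of matrix-valued functions becomes $\nabla+B$, for some ${\rm End}\,{\cal V}$-valued one-form $B$. This derivative preserves the bracket, so
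$$
(\nabla J)(X)=J(BX)+J(X)B-BJ(X). \tag{5.2}
$$
Insert this into (5.1). The middle term gives $B$, since $h^{MN}J_MJ_N=12$. The other two terms, applied to $X$, give $\frac1{12}$ of
$$
[b^N,[Bb_N,X]]-[b^N,B[b_N,X]]=[b^N,[Bb_N,X]]-[Bb_N,[b^N,X]]=[Y,X].
$$
Here $Y=[b^N,Bb_N]$, and the invariance of $b^N\otimes b_N$ was used. Hence
$$
A=B+\tfrac1{12}\,{\rm ad}Y. \tag{5.3}
$$
So $\bar D=\nabla+A$ is the $sl(3,R)$ connection $\bar\omega=Y/12$.

Moreover ${\rm Tr}\,J(X)B=-h(X,Y)$, so that ${\rm Tr}\,J(X)A=0$ for all $X$. The same holds for $\bar DA$, because $\bar DJ=0$. Let ${\bf R}_{\nu\lambda}=[\nabla_\nu,\nabla_\lambda]$ be the Riemann curvature acting on ${\cal V}$. We substitute $\nabla=\bar D-A$ into it and take the trace with $J_\mu$. The terms linear in $A$ drop out, and
$$
12\,h(e_\mu,\bar R_{\nu\lambda})={\rm Tr}\,J_\mu\big({\bf R}_{\nu\lambda}-[A_\nu,A_\lambda]\big). \tag{5.4}
$$

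### 5.2 The action integral

In the frame (3.7) the vielbein is the inclusion of $TM$ in ${\cal V}$. Since $\nabla$ has no torsion, (3.5) becomes
$$
t^\mu{}_M=V^{-1}\epsilon^{\mu\nu\lambda}\,h_{MN}\,(A_\nu)^N{}_\lambda , \tag{5.5}
$$
where $M$ is a vector index or a symmetric traceless pair. At $HK=-T$ the two terms with $K$ in (2.9) add up to $h(K_\mu,T^\mu)$. By (3.8) this equals $V{\cal Q}$, where
$$
{\cal Q}=t^\mu{}_\nu t^\nu{}_\mu-\tfrac12(t^\mu{}_\mu)^2+2\,t^{\mu,\alpha\beta}t_{\alpha,\beta\mu}-t^{\mu,\alpha\beta}t_{\mu,\alpha\beta}. \tag{5.6}
$$
Using (5.4), we arrive at
$$
S[\gamma,\psi]=\frac k\pi\int d^3x\,\Big\{\frac1{12}\epsilon^{\mu\nu\lambda}\,{\rm Tr}\,J_\mu\big({\bf R}_{\nu\lambda}-2A_\nu A_\lambda\big)+\sqrt{-\Delta\det\gamma}\;({\cal Q}+2)\Big\}. \tag{5.7}
$$
The orientation has been chosen so that $V>0$.

Every quantity in (5.7) is given in terms of $\gamma$ and $\psi$ by (4.2)-(4.8), (5.1), (5.5) and (5.6). The integrand consists of a term linear in the curvature, a term quadratic in $\nabla\psi$, and the cosmological term. After $V$ is factored out, the coefficients are rational in $\psi$, with powers of $\Delta$ as the only denominators. For $\psi=0$ one has $A=0$, and the integrand is $\sqrt{-\det\gamma}\,(R+2)$.

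The connection was eliminated by its own algebraic equation. In addition, $e\mapsto(\gamma,\psi)$ is a submersion (sec. 6.1) whose fibres are the gauge orbits. Therefore *(5.7) is exactly the second-order CS action, and its stationary points are the gauge classes of CS solutions with regular vielbein and $V>0$.*

### 5.3 Generalized diffeomorphisms

The gauge parameter $\Lambda=(\xi^\mu,\xi^{\mu\nu})$ is a section of ${\cal V}$, that is, a vector and a symmetric traceless tensor. The torsion-free connection acts on it as
$$
D_\mu=\nabla_\mu+A_\mu+J(K_\mu),
$$
with $K$ given by (3.8) and (5.5). From $\delta e=D\Lambda$ and (2.5) we obtain the exact rules
$$
\delta g(x)=2h(x,D_x\Lambda),\qquad \delta\phi(x)=3h\big(w_x-\tau(x)x,\,D_x\Lambda\big), \tag{5.8}
$$
where $w_x$ is the traceless part of $x\otimes x$. These fix $\delta\gamma$ and $\delta\psi$, because the Jacobian of (4.3) is invertible (sec. 6.1). The action (5.7) is invariant, since (2.1) is gauge invariant and is stationary with respect to $\omega$.

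## 6 Return to $g_{\mu\nu}$ and $\phi_{\mu\nu\lambda}$

### 6.1 Local inversion

For any variation of a regular vielbein,
$$
\delta g(x)=2h(e_x,\delta e_x),\qquad \delta\phi(x)=3h(w_x,\delta e_x)-\tfrac32\tau(x)\,\delta g(x). \tag{6.1}
$$
By (3.7), the quantities $h(e_\alpha,\delta e_\mu)$ and $h(w_{\alpha\beta},\delta e_\mu)$ can be chosen freely, apart from tracelessness in $\alpha\beta$. Products of traceless quadratic forms with linear forms span all cubic forms. Hence $e\mapsto(g,\phi)$ is a submersion. It factors through the 16 variables $(\gamma,\psi)$. So $e\mapsto(\gamma,\psi)$ is also a submersion, and the Jacobian of (4.3) is invertible.

Thus *near every regular vielbein, $\gamma$, $\psi$, $V$ and all the extra metric-like fields are analytic functions of $g$ and $\phi$.* (Those defined with $g^{-1}$ of course require $\det g\ne0$.) This proves the conjecture of [4] and extends it to backgrounds with $\phi\neq0$. It also shows that the expansion of the Lagrangian and of the gauge transformations in powers of $\phi$ converges for small $\phi$.

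### 6.2 Global obstruction

Consider the following two members of the family (3.12), with $0<\beta<1$:
$$
\begin{aligned}
d&=(1,0,-1),& a&=1-\beta,& b&=1+\beta,& V&=1;\\
d&=(0,1,-1),& a&=-2\beta,& b&=2+2\beta,& V&=2+3\beta .
\end{aligned} \tag{6.2}
$$
Both have $g(x)=2x^1x^2+(x^3)^2$ and $\phi(x)=-3\beta\,x^1x^2x^3$. By (3.13) both are regular, with $\gamma$ of signature $(-,+,+)$. So $g$ and $\phi$ do not determine the cosmological term, even for real fields with arbitrarily small $\phi$.

To find all the branches, regard the zero set of (2.6) as a cubic surface in $\mathbb{CP}^3$. We use three classical facts.

(a) A smooth cubic form in four variables is the determinant of a $3\times3$ matrix of linear forms in exactly 72 ways, up to left and right multiplication by constant matrices. These correspond naturally to the sets of six skew lines on the surface ([14], Cor. 6.4; [15], Thm. 1.1).

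(b) The monodromy group of the 27 lines, over the space of smooth cubic surfaces, is the Weyl group $W(E_6)$ [16].

(c) This group permutes the sets of six skew lines as it permutes the 72 roots ([17], sec. 9.1).

Any cubic form with a nonzero $r^3$ coefficient takes the form (2.6) after a unique rescaling and a unique shift of $r$ by a linear form. So a generic pair $(g,\phi)$ defines a smooth surface, and the monodromy over the space of pairs is still $W(E_6)$. Each class in (a) has a representative $rI-e_x$, with $e$ traceless and unique up to conjugation.

Hence there are exactly 72 gauge classes of complex vielbeins over a generic $(g,\phi)$. They are generically all regular, because regular vielbeins cover an open set by sec. 6.1 and the monodromy is transitive. By sec. 4.2 the map (4.3) then has degree 36.

It remains to see that $V$ separates the 72 sheets. The sheets on which $V$ is the same function form the blocks of a $W(E_6)$-invariant partition. The stabilizer of a root has orbits of sizes $1,1,20,20,30$. The block containing that root is a union of such orbits, and its size divides 72. So the partition consists of single roots, or of the pairs $\pm\alpha$, or of one block.

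Transposition commutes with the monodromy and reverses $V$. Its orbits form an invariant partition into pairs, so they are the pairs $\pm\alpha$. The two members of a pair have different $V$. Therefore the blocks of equal $V$ are single roots.

We conclude that *$V$ is an algebraic function of degree 72 over the field of rational functions of $g_{\mu\nu}$ and $\phi_{\mu\nu\lambda}$, and its Galois group is $W(E_6)$.* This group contains a non-abelian simple group of order 25920, so it is not solvable. No branch of $V$, including the perturbative one (4.9), can be expressed by radicals.

On constant fields the integrand of (5.7) equals $2V$. Any translation-invariant local Lagrangian with the same Euler-Lagrange expressions takes the same value there, up to an additive constant. Hence *no Lagrangian for the second-order action can be built from $g$, $\phi$ and their derivatives by rational operations and radicals.* In the variables $\gamma$ and $\psi$, one square root is enough.

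## 7 Summary and discussion

The second-order formalism of 3D spin-3 gravity has been put into a purely metric-like form. The spin connection is given by (3.8), exactly on the set where it is unique. Regular vielbeins are classified by two symmetric tensors, and the action and gauge transformations are (5.7) and (5.8). The fields $g$ and $\phi$ are good variables locally, but the Lagrangian is a 72-valued function of them. The redefinition (4.3) removes this multivaluedness, apart from the choice of orientation.

The inverse of the quadratic form $\Sigma$ in (4.7) annihilates all $2\times2$ minors of $rI-e_x$. This follows from $\gamma^{\mu\nu}w_{\mu\nu}=0$ and the tracelessness of $F$. So $\Sigma$ is the Schur quadric of the cubic surface ([13], Prop. 0.7), and $\gamma$ is its restriction to the plane $s=0$.

Some problems remain. Boundary terms, which are needed for charges and entropy, were not considered. A solution of the CS theory can cross the locus $\det H=0$, where the second-order description ends. Finally, (3.1)-(3.3) hold for $sl(N)$, but for $N\ge4$ the matrices $e_\mu$ and $w_{\mu\nu}$ do not span the algebra, so higher products must be treated.

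## A Symmetric product in the new frame

We use an oriented basis with $\gamma=\delta$. Rescaling $f$ in (2.4) only rescales ${\rm vol}$, so in appendices A and B we may put $V=1$. For $u\in W$ let $\beta_x=\iota_u\Omega_x$. Define a bivector $C$, a one-form $n$ and endomorphisms $M_x$ on $W$ by
$$
C(\theta,\theta')\,m=\theta\wedge\theta'\wedge\chi,\qquad 2n(u)\,m=\iota_u\chi\wedge\chi,\qquad \iota_{M_xu}m=\beta_x\wedge\chi. \tag{A.1}
$$
A generic $\chi$ can be written as $\theta\wedge(\text{two-form})$, and then $n\propto\theta$. Thus $n\wedge\chi=0$, which means that $n(M_xu)=0$.

From (3.9), $\iota_xf=\iota_xv+\Omega_x$ and $\iota_uf=-dx^\mu\wedge\beta_\mu+\iota_u\chi$. The terms containing $\chi$ on the left-hand side of (2.4) are
$$
\begin{aligned}
(X,Y)=(x,u):&\quad v\wedge(2\Omega_x\wedge\iota_u\chi-\beta_x\wedge\chi)+\iota_xv\wedge\iota_u\chi\wedge\chi,\\
(X,Y)=(u,u):&\quad v\wedge(\iota_u\chi)^2-dx^\mu\wedge dx^\nu\wedge(\beta_\mu\wedge\beta_\nu\wedge\chi-2\beta_\mu\wedge\iota_u\chi\wedge\Omega_\nu).
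\end{aligned}
$$
Apply $\iota_u$ to the second eq. of (3.10), to the second eq. of (A.1), and to the vanishing six-form $\beta_\mu\wedge\chi\wedge\Omega_\nu$. This gives
$$
\begin{gathered}
\Omega_x\wedge\iota_u\chi=3\tau(x)\iota_um-\beta_x\wedge\chi,\qquad (\iota_u\chi)^2=2n(u)\iota_um,\\
\beta_\mu\wedge\iota_u\chi\wedge\Omega_\nu=-\beta_\mu\wedge\beta_\nu\wedge\chi .
\end{gathered}
$$
We compare with $\iota_{y+u'}{\rm vol}=-6\iota_yv\wedge m+6v\wedge\iota_{u'}m$ and find
$$
x\circ u=\tfrac12\,ux-\tfrac13n(u)\,x+\tau(x)\,u-\tfrac12M_xu, \tag{A.2}
$$
$$
u\circ u=-(u^2)_0+\tfrac13n(u)\,u+\Pi(u),\qquad [\Pi(u)\,y\,z]=C(\beta_y,\beta_z). \tag{A.3}
$$
Here $ux\in E$ is the tensor $u$ applied to $x$, $(u^2)_0\in W$ is the traceless part of its square, and $\Pi(u)\in E$.

The first term in each formula is the part independent of $\chi$. It lies in $E$ and in $W$, respectively, by counting form degrees, and $SO(3)$ covariance fixes it up to a factor. The factors follow from (2.7) for the principal $sl(2)$, where $\chi=0$.

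By (2.7) and (3.2), the $E$-component of $x\circ w_x$ is $(\frac13g(x)-\tau(x)^2)x$. By (A.2) it is $\frac13(\gamma(x)-n(w_x))x$. This proves the first eq. of (4.3), with $n_{\mu\nu}=n(w_{\mu\nu})$. In the same way the $E$-component of $w_x\circ w_x$ is $(\frac23\phi+\tau g-\tau^3)(x)\,x$, so that
$$
\Pi(w_x)=\psi(x)\,x. \tag{A.4}
$$

## B Components in terms of $\psi$

Take the basis of traceless tensors
$$
u_0=E_{33}-\tfrac13\delta,\quad u_1=E_{13}+E_{31},\quad u_2=E_{23}+E_{32},\quad u_3=E_{11}-E_{22},\quad u_4=E_{12}+E_{21}.
$$
Let $\theta^i$ be the dual basis. As tensors, $\theta^i=u_i/2$ for $i\geq1$. Eqs. (3.3) and (3.10) give
$$
\Omega_3=\theta^1\wedge\theta^2+2\theta^3\wedge\theta^4,\qquad m=2\,\theta^0\wedge\dots\wedge\theta^4 .
$$
For $u=u_0$ one has $\beta_1=-\theta^2$ and $\beta_2=\theta^1$. So (A.4) says that $\psi_{333}=C^{12}$ in every oriented orthonormal basis. This is a linear map $C\mapsto\psi$ between two ten-dimensional spaces.

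Now consider the bivector
$$
C(\theta,\theta')=2\epsilon_{\alpha\rho\sigma}\big(\psi_{\alpha\beta\lambda}+\psi_{\alpha\kappa\kappa}\delta_{\beta\lambda}\big)\theta_{\rho\beta}\,\theta'_{\sigma\lambda}. \tag{B.1}
$$
Its components include
$$
\begin{aligned}
C^{12}&=\psi_{333},& C^{13}&=\tfrac12(3\psi_{112}+\psi_{222}),& C^{14}&=-\psi_{111},\\
C^{34}&=\psi_{333}+\tfrac32(\psi_{113}+\psi_{223}),& C^{24}&=\psi_{222},& C^{23}&=\tfrac12(3\psi_{122}+\psi_{111}).
\end{aligned}
$$
The first of these shows that (B.1) is a right inverse of $C\mapsto\psi$. Hence it is the inverse. From (3.10) and (A.1),
$$
3\tau_3=C^{12}+2C^{34},\qquad n_{33}=2(C^{12}C^{34}-C^{13}C^{24}+C^{14}C^{23}),\qquad \chi(u_0,u_3,u_4)=2C^{12}. \tag{B.2}
$$
The first two equations are the $3$ and $33$ components of (4.2), in an arbitrary oriented orthonormal basis. The third, imposed in every such basis, determines $\chi$. The last line of (4.5) satisfies it. This proves (4.2) and (4.5).

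Next, the symmetry of $h(X\circ Y,Z)$ and (4.3) give
$$
h(w_x,z)=\phi_{\mu\nu\lambda}x^\mu x^\nu z^\lambda+\tau(x)h(x,z)=\tfrac32\psi_{\mu\nu\lambda}x^\mu x^\nu z^\lambda+\tfrac12\tau(z)\big(n(x)-\gamma(x)\big).
$$
Replacing $x\otimes x$ by a traceless tensor yields the second line of (4.4).

For the third line we need $M_x$. By (A.1), $\theta(M_xu)=C(\theta,\beta_x)$, where
$$
(\beta_x)_{\rho\sigma}=u_{\sigma\alpha}\epsilon_{\alpha\rho\lambda}x_\lambda-\tfrac12\epsilon_{\rho\sigma\alpha}(ux)_\alpha .
$$
Let $\Psi_x$ be the matrix $\psi_{\alpha\beta\lambda}x_\lambda$. Contracting the two $\epsilon$ symbols in (B.1) gives
$$
M_xu=\text{symmetric traceless part of }\;2\Psi_xu+\Psi_{ux}+2\tau(x)u-2x\otimes(\psi[u]+u\tau)-2\tau\otimes ux. \tag{B.3}
$$
Therefore
$$
\begin{aligned}
x\cdot\psi[M_xu]={}&2\,{\rm tr}\,\Psi_x^2u+{\rm tr}\,\Psi_x\Psi_{ux}+2\tau(x)\,x\cdot\psi[u]\\
&-2\,\Psi_xx\cdot(\psi[u]+u\tau)-2\,\Psi_x\tau\cdot ux+\tau(x)\,\tau\cdot ux .
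\end{aligned}
$$
On the other hand $h(u,w_x)=h(x\circ u,x)+\tau(x)h(x,u)$. With (A.2) and $n(M_xu)=0$ this becomes
$$
h(u,w_x)=\tfrac12h(ux,x)-\tfrac13n(u)g(x)+2\tau(x)h(x,u)-\tfrac34\,x\cdot\psi[M_xu].
$$
When (4.2) and (4.3) are inserted, the terms ${\rm tr}\,\Psi_x\Psi_{ux}$, $\Psi_x\tau\cdot ux$ and $\tau(x)\,\tau\cdot ux$ cancel. What remains is the third line of (4.4) with $u'=x\otimes x$, minus $\frac13n(u)\gamma(x)$. The last term drops out when $x\otimes x$ is replaced by a traceless tensor.

## C Formula for $\Delta$

We first show that $\Delta$ comes from a quartic $O(4)$ invariant of $F$.

Let $p\mapsto X_p$ be a linear map from $\mathbb C^4$ to the $3\times3$ matrices. Put $F(p)=\det X_p$, and let $X_p^\#$ be the adjugate. A bilinear form $\hat\Sigma$ is defined by
$$
\tfrac12{\rm tr}\big(X_p^\#X_{p'}X_q^\#X_{q'}-X_p^\#X_{q'}X_q^\#X_{p'}\big)=\hat\Sigma(p,q)\det(p,q,p',q'). \tag{C.1}
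$$
Indeed, the left-hand side is alternating in $p',q'$ and vanishes for $p'=p$ and for $p'=q$. Under $X\to GXG'$, the cubic $F$ is multiplied by $\det GG'$, and $\hat\Sigma$ by its square.

For $X_{(s,x)}=(s+\tau(x))I-e_x$, the traceless part of $X^\#$ is $w_x+se_x$. Taking $p'=(1,0)$ and using (3.3), we get
$$
\hat\Sigma=\pm V\,(s^2+\gamma). \tag{C.2}
$$

Now fix $\Sigma=\delta$, and consider all maps $X$ with $\hat\Sigma=c\,\Sigma$ and $c\neq0$. Let ${\cal C}$ be the closure of the set of their cubics $F$. It is a cone, stable under $O(4)$.

Let $o$ be a unit vector with $F(o)\ne0$. Write $X_o^{-1}X$ as $(s+\ell(x))I-e_x$, where $x\in o^\perp$ and $e$ is traceless. By (C.2), $V=\pm c/F(o)^2$, $\ell=\tau$ and $\gamma=\delta$. Hence $F/F(o)$ has the form (4.7), and (4.6) gives
$$
-c^2=F(o)^4\,\Delta(\psi_o),\qquad \psi_o=-F|_{o^\perp}/F(o). \tag{C.3}
$$

By rotation invariance, the cubics with $F(o)\ne0$ are dense in ${\cal C}$. By sec. 4.2, ${\cal C}$ is then the closure of the set of all multiples of (4.7). According to appendix B, the coefficients of (4.7) are linearly equivalent to $(1,\,C,\,\frac12C\wedge C)$, with $C$ an arbitrary bivector in five dimensions. So ${\cal C}$ is the cone of pure spinors in ten dimensions. Being the closure of the orbit of a highest weight vector, it is a normal variety [18].

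For different $o$, the right-hand sides of (C.3) agree on the overlaps of the open sets $F(o)\neq0$. These sets cover ${\cal C}\setminus\{0\}$. By normality we obtain a regular function on ${\cal C}$, which is $O(4)$ invariant and homogeneous of degree four. After averaging over the group, it is the restriction of an invariant quartic polynomial in the traceless tensor $F$. It is thus a linear combination of the three possible contractions,
$$
(P_{II})^2,\qquad P_{IJ}P_{IJ},\qquad Z=F_{IJK}F_{ILM}F_{JLN}F_{KMN}.
$$

The contraction $Z$ is redundant on ${\cal C}$. The tensor $\rho_{IJKL}=F_{IKM}F_{JLM}-F_{ILM}F_{JKM}$ has the symmetries of a curvature tensor, with Ricci tensor $-P$. For (4.7),
$$
\rho_{0\mu0\nu}-\rho_{\alpha\mu\alpha\nu}=\tfrac23(n-\delta)_{\mu\nu}-2\psi_{\mu\nu\alpha}\tau_\alpha-\tau_\mu\tau_\nu+\psi_{\mu\alpha\beta}\psi_{\nu\alpha\beta}.
$$
The traceless part of this is twice the $0\mu0\nu$ component of the Weyl tensor, and it vanishes by (4.2). Since $o$ is generic, the whole Weyl tensor vanishes. Hence $|\rho|^2=2P_{IJ}P_{IJ}-\frac13(P_{II})^2$. Direct contraction gives $|\rho|^2=2P_{IJ}P_{IJ}-2Z$. So $Z=\frac16(P_{II})^2$, and
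$$
\Delta=c_1P_{IJ}P_{IJ}+c_2(P_{II})^2 .
$$

The constants are fixed by the family
$$
e_1=\zeta E_{23}+\zeta^{-1}E_{32},\qquad e_2=\zeta E_{31}+\zeta^{-1}E_{13},\qquad e_3=\zeta E_{12}+\zeta^{-1}E_{21}.
$$
It is regular near $\zeta=i$, which is the principal $sl(2)$. Tetrahedral symmetry gives $\tau=n=0$, so $\gamma=g=\delta$. Also $\psi(x)=(\zeta^3+\zeta^{-3})x^1x^2x^3$ and $V=\frac12(\zeta^3-\zeta^{-3})$. Therefore
$$
P={\rm diag}\big(\tfrac43,\eta,\eta,\eta\big),\qquad \eta=\tfrac29+\tfrac13|\psi|^2,\qquad \Delta=-V^2=1-\tfrac32|\psi|^2=2-\tfrac92\eta .
$$
The terms in $\eta^2$ and $\eta$ give $c_1=27/16$ and $c_2=-9/16$, and the constant term then agrees. This proves (4.8).
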